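\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, mathtools, enumerate}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CAT}{\mathcal{C}}
\newcommand{\AXDEC}{(\Phi,\lambda)\text{-}\mathbf{AxDec}_R}
\newcommand{\GRP}{\mathbf{Grp}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conj}[2]{\prescript{#1}{}{#2}}
\newcommand{\Miy}{\mathrm{Miy}}
\newcommand{\UMiy}{\widehat{\mathrm{Miy}}}
\newcommand{\UU}{\mathrm{U}}
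\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Axes and the universal Miyamoto group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Medts, Peacock, Shpectorov and
Van Couwenberghe that the universal Miyamoto group is a functor on
Miyamoto-stable axial decomposition algebras of unique type. We show that the
equations between automorphisms which define this group can be replaced by
linear equations between axes, and these are preserved by every morphism.

The same argument extends the functor to all axial decomposition algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Robert Griess constructed the Monster in 1982 as a group of automorphisms of a
commutative non-associative algebra \cite{Gri82}. Masahiko Miyamoto later
showed, in the setting of vertex operator algebras, how such automorphisms
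arise from eigenspace decompositions \cite{Miy96}. This mechanism is at the
heart of the \textit{axial algebras} of Jonathan Hall, Felix Rehren and Sergey
Shpectorov \cite{HRS15}: if the fusion law is graded, then every axis comes
with automorphisms, and together they generate the \textit{Miyamoto group}.

In 2019, Tom De Medts, Simon Peacock, Sergey Shpectorov and Michiel Van
Couwenberghe placed these algebras in the category of \textit{axial
decomposition algebras} \cite{DPSV20}. A morphism in this category need not
induce a homomorphism of Miyamoto groups. Their main theorem
\cite[Theorem~6.12]{DPSV20} states that a certain cover, the \textit{universal
Miyamoto group}, is functorial on the algebras that are Miyamoto-stable and of
unique type.

The only earlier proof known to us is the original one, which is not long. It
attaches a permutation of the index set to every Miyamoto map, proves that
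morphisms intertwine these permutations, and translates between permutations
and relations in both the source and the target. We shorten it by dealing with
the presentation first. Each defining relation is imposed when an equation
between \textit{automorphisms} holds. Such an equation concerns the whole
algebra, so it is awkward to transport along a morphism that is not surjective.
We replace it with an equivalent equation between two \textit{axes}. All
hypotheses of the theorem are spent on this replacement, which involves a
single algebra and no morphism. What remains is to apply a linear map to two
sums.

Presentations in terms of axes are not new. For $\Z/2\Z$-graded axial algebras,
one is given by De Medts and Van Couwenberghe \cite[Definition~3.5]{DMVC20},
who also note that in the case of unique type it can be recovered from the
Miyamoto involutions \cite[Proposition~3.7 and Remark~3.8]{DMVC20}. Our
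Lemma~\ref{le:key} is that observation for arbitrary gradings and
decomposition algebras. The equations we use also underlie the morphisms of
\textit{axets} of Justin McInroy and Sergey Shpectorov \cite[Section~3]{MS23}.
There is a close parallel with quandles \cite{Joy82}, for which the adjoint
group is functorial and the inner automorphism group is not; see \cite{Eis14}.
Our contribution is to put these ideas to use in the proof of functoriality.

\smallskip

Section~\ref{se:axial} contains the definitions. In section~\ref{se:functor},
we prove the theorem in full generality (Theorem~\ref{thm:functor}), using
nothing but these definitions.

Section~\ref{se:beyond} is not needed for that proof. There we explain what the
argument gives when the algebras are not of unique type.

\begin{notation}
Maps act on the left and $\conj{g}{h} := ghg^{-1}$. If $f$ is a homomorphism
into a group containing $g$, then $\conj{g}{f}$ is the homomorphism
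$y \mapsto g f(y) g^{-1}$. Numbered references to \cite{DPSV20} and
\cite{DMVC20} follow the arXiv versions.
\end{notation}

\section{Axial decomposition algebras and their groups}\label{se:axial}

In this section, we collect the notions from \cite{DPSV20} that occur in the
statement of the theorem.

A \emph{fusion law} $\Phi = (X,*)$ consists of a set $X$ and a map
$* \colon X \times X \to 2^X$. An element $e \in X$ is a \emph{unit} if $e*x$
and $x*e$ are contained in $\{x\}$ for all $x \in X$. A \emph{grading} by a
group $\Gamma$ is a map $\xi \colon X \to \Gamma$ with
$\xi(z) = \xi(x)\xi(y)$ whenever $z \in x*y$.

Throughout, we fix a commutative ring $R$, a fusion law $\Phi$ with a unit $e$
and a grading $\xi$, a map $\lambda \colon X \to R \colon x \mapsto \lambda_x$,
and a subgroup $\Y \leq \Hom(\Gamma, R^\times)$. We make no finiteness
assumptions. For $\chi \in \Y$ and $x \in X$, we abbreviate $\chi(\xi(x))$ to
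$\chi(x)$.

\begin{definition}
\begin{enumerate}[(i)]
\item An \emph{axial decomposition algebra} is an $R$-algebra $A$, possibly
non-associative, non-commutative and without identity, with an index set $\I$
and the following data for each $i \in \I$: a decomposition
$A = \bigoplus_{x \in X} A^i_x$ into $R$-submodules such that
$A^i_x A^i_y \subseteq \bigoplus_{z \in x*y} A^i_z$, and an
\emph{axis}\footnote{It makes no difference below whether axes are required to
be non-zero.} $a_i \in A^i_e$ such that $a_i v = \lambda_x v$ for all
$x \in X$ and $v \in A^i_x$.
\item Let $B$ be another such algebra, with index set $\J$ and axes $b_j$. A
\emph{morphism} $(\varphi,\psi) \colon A \to B$ consists of an algebra
homomorphism $\varphi \colon A \to B$ and a map $\psi \colon \I \to \J$ with
\[
  \varphi(A^i_x) \subseteq B^{\psi(i)}_x
  \quad\text{and}\quad
  \varphi(a_i) = b_{\psi(i)}
  \qquad \text{for all } i \in \I,\ x \in X.
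\]
The resulting category is denoted by $\AXDEC$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:Miy}
Let $A$ be an axial decomposition algebra.
\begin{enumerate}[(i)]
\item For $i \in \I$ and $\chi \in \Y$, the \emph{Miyamoto map}
$\tau_{i,\chi}$ is the linear map that acts on each $A^i_x$ as the scalar
$\chi(x)$. Since $\xi$ is a grading, it is an automorphism of the algebra. We
write $\tau_i$ for the homomorphism
$\Y \to \Aut(A) \colon \chi \mapsto \tau_{i,\chi}$. The Miyamoto maps generate
the \emph{Miyamoto group} $\Miy_\Y(A)$.
\item Let $F(\I)$ be the free product of copies of $\Y$ indexed by $\I$, with
inclusions $t_i \colon \Y \to F(\I) \colon \chi \mapsto t_{i,\chi}$. The
\emph{universal Miyamoto group} $\UMiy_\Y(A)$ is the quotient of $F(\I)$ by the
relations
\begin{equation}\label{eq:rel}
  \conj{t_{i,\chi}}{t_j} = t_k
  \qquad\text{whenever}\qquad
  \conj{\tau_{i,\chi}}{\tau_j} = \tau_k ,
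\end{equation}
where $i,j,k \in \I$ and $\chi \in \Y$. Both equations in \eqref{eq:rel} are
equations between maps on $\Y$.\footnote{This is
\cite[Definition~6.4]{DPSV20}, where the condition on the right is written as
$(j,k) \in R_{\tau_{i,\chi}}$.}
\end{enumerate}
\end{definition}

\begin{definition}
Let $A$ be an axial decomposition algebra.
\begin{enumerate}[(i)]
\item $A$ is \emph{Miyamoto-stable} if every Miyamoto map $g$ admits a
permutation $\pi$ of $\I$ with $g(a_j) = a_{\pi(j)}$ and
$g(A^j_x) = A^{\pi(j)}_x$ for all $j \in \I$ and $x \in X$.
\item $A$ is \emph{of unique type} if the maps $i \mapsto a_i$ and
$i \mapsto \tau_i$ are both injective.
\end{enumerate}
We write $\CAT$ for the full subcategory of $\AXDEC$ whose objects have both
properties.
\end{definition}

\section{Functoriality}\label{se:functor}

We first show that the condition in \eqref{eq:rel} can be tested on a single
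vector.

\begin{lemma}\label{le:key}
Let $A \in \CAT$, let $g$ be a Miyamoto map of $A$ and let $j,k \in \I$. Then
\[
  \conj{g}{\tau_j} = \tau_k \iff g(a_j) = a_k .
\]
\end{lemma}
\begin{proof}
By stability, there is an index $\ell$ with $g(a_j) = a_\ell$ and
$g(A^j_x) = A^\ell_x$ for all $x$. Then $g \tau_{j,\chi} g^{-1}$ acts on
$A^\ell_x$ as $\chi(x)$, so $\conj{g}{\tau_j} = \tau_\ell$. The two conditions
therefore read $\tau_\ell = \tau_k$ and $a_\ell = a_k$. As $A$ is of unique
type, each of them says that $\ell = k$.
\end{proof}

\begin{theorem}[{\cite[Theorem~6.12]{DPSV20}}]\label{thm:functor}
Every morphism $(\varphi,\psi) \colon A \to B$ in $\CAT$ induces a homomorphism
$\UMiy_\Y(A) \to \UMiy_\Y(B)$ with $t_{i,\chi} \mapsto t_{\psi(i),\chi}$. This
makes $\UMiy_\Y \colon \CAT \to \GRP$ a functor.
\end{theorem}
\begin{proof}
Write $i'$ for $\psi(i)$. By Lemma~\ref{le:key}, the substitution
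$t_i \mapsto t_{i'}$ takes defining relations to defining relations provided
that
\begin{equation}\label{eq:transport}
  \tau_{i,\chi}(a_j) = a_k \implies \tau_{i',\chi}(b_{j'}) = b_{k'} .
\end{equation}
The equation on the left says that $a_j = \sum_x v_x$ and
$a_k = \sum_x \chi(x) v_x$ with $v_x \in A^i_x$. Applying $\varphi$ gives
$b_{j'} = \sum_x \varphi(v_x)$ and $b_{k'} = \sum_x \chi(x)\varphi(v_x)$ with
$\varphi(v_x) \in B^{i'}_x$, which is the equation on the right. Identities and
composition are respected, as one sees on the generators.
\end{proof}

\begin{remark}
The two elementary calculations above have counterparts in
\cite[Lemmas~6.6 and~6.8]{DPSV20}. The saving lies in what is no longer needed:
we do not compare the permutations of $\I$ with those of $\J$, and we derive no
auxiliary relations in the universal Miyamoto group. Moreover, the proof of
\eqref{eq:transport} uses neither stability nor unique type.
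\end{remark}

\begin{remark}
The companion result for surjective morphisms
\cite[Proposition~6.9]{DPSV20} requires no axes, and its original proof is
already direct. If $\varphi$ is onto, then the calculation above, with an
arbitrary vector in place of $a_j$, shows that $\tau_{i',\chi}$ is the map
induced by $\tau_{i,\chi}$ on $B \cong A/\ker\varphi$. Hence every equation
between Miyamoto maps passes from $A$ to $B$.
\end{remark}

\section{Algebras that are not of unique type}\label{se:beyond}

Since \eqref{eq:transport} holds for all morphisms, it is natural to build the
equations between axes into the definition of the group. The result generalizes
the group of \cite[Definition~3.5]{DMVC20}.

\begin{definition}
For any axial decomposition algebra $A$, let $\UU_\Y(A)$ be the quotient of
$F(\I)$ by the relations
\[
  \conj{t_{i,\chi}}{t_j} = t_k
  \qquad\text{whenever}\qquad
  \tau_{i,\chi}(a_j) = a_k .
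\]
\end{definition}

\begin{theorem}\label{thm:U}
The substitutions $t_i \mapsto t_{\psi(i)}$ make
$\UU_\Y \colon \AXDEC \to \GRP$ a functor, whose restriction to $\CAT$ is
$\UMiy_\Y$.
\end{theorem}
\begin{proof}
The first claim follows from \eqref{eq:transport} and the second from
Lemma~\ref{le:key}.
\end{proof}

This group stays close to the Miyamoto group even if different axes have the
same Miyamoto maps. The argument for part (ii) below is that of
\cite[Proposition~3.6]{DMVC20}.

\begin{proposition}\label{pr:compare}
Let $A$ be Miyamoto-stable, with pairwise distinct axes. Then:
\begin{enumerate}[\rm (i)]
\item $\UMiy_\Y(A)$ is obtained from $\UU_\Y(A)$ by imposing $t_j = t_k$
whenever $\tau_j = \tau_k$.
\item The map $t_{i,\chi} \mapsto \tau_{i,\chi}$ makes $\UU_\Y(A)$ a central
extension of $\Miy_\Y(A)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Given $i$, $\chi$ and $j$, there is a unique $\ell$ with
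$\tau_{i,\chi}(a_j) = a_\ell$. As in the proof of Lemma~\ref{le:key}, it
satisfies $\conj{\tau_{i,\chi}}{\tau_j} = \tau_\ell$.
\begin{enumerate}[\rm (i)]
\item The relations $\conj{t_{i,\chi}}{t_j} = t_\ell$ defining $\UU_\Y(A)$ thus
occur in \eqref{eq:rel}. So do the additional relations, on taking $\chi = 1$.
Conversely, if $\conj{\tau_{i,\chi}}{\tau_j} = \tau_k$, then
$\tau_\ell = \tau_k$, and these two kinds of relation give
$\conj{t_{i,\chi}}{t_j} = t_\ell = t_k$.
\item The defining relations hold for the Miyamoto maps, so we have an
epimorphism $w \mapsto \overline{w}$. Each $w \in \UU_\Y(A)$ is a product of
elements $t_{i,\chi}$. By induction on its length, for each $j$ there is an
index $k$ with $\overline{w}(a_j) = a_k$ and $\conj{w}{t_j} = t_k$. If
$\overline{w} = 1$, then $k = j$, so $w$ commutes with every generator.
\qedhere
\end{enumerate}
\end{proof}

We can now say exactly which morphisms between such algebras induce a
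homomorphism of universal Miyamoto groups.

\begin{corollary}\label{co:criterion}
Let $(\varphi,\psi) \colon A \to B$ be a morphism between Miyamoto-stable
algebras, each with pairwise distinct axes. Then $t_i \mapsto t_{\psi(i)}$
defines a homomorphism $\UMiy_\Y(A) \to \UMiy_\Y(B)$ if and only if
$\tau_j = \tau_k$ implies $\tau_{\psi(j)} = \tau_{\psi(k)}$ for all
$j,k \in \I$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:U} and Proposition~\ref{pr:compare}(i) give homomorphisms
$\UU_\Y(A) \to \UU_\Y(B) \to \UMiy_\Y(B)$. By the same proposition, the
composite factors through $\UMiy_\Y(A)$ if and only if $\tau_j = \tau_k$
implies $t_{\psi(j)} = t_{\psi(k)}$ in $\UMiy_\Y(B)$. This last equation is
equivalent to $\tau_{\psi(j)} = \tau_{\psi(k)}$: in one direction we map onto
$\Miy_\Y(B)$, and in the other we use \eqref{eq:rel} with $\chi = 1$.
\end{proof}

The condition can fail, so unique type cannot simply be omitted from
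Theorem~\ref{thm:functor}.

\begin{example}
Let $R$ be a field of characteristic not $2$, and let $B$ be the space of
$3 \times 3$ matrices with product $\frac12(uv + vu)$. Take the matrix units
$E_{11}, E_{22}, E_{33}$ as axes, with their eigenspace decompositions. These
obey the symmetric fusion law
\[
  1*1 = \{1\}, \quad 0*0 = \{0\}, \quad 1*0 = \emptyset, \quad
  1*\tfrac12 = 0*\tfrac12 = \{\tfrac12\}, \quad
  \tfrac12*\tfrac12 = \{0,1\},
\]
which is graded by $\Z/2\Z$ with $\frac12$ as its only odd element. Let
$\Y = \{1,\chi\}$, where $\chi$ is the sign character. Then $\tau_{i,\chi}$ is
conjugation by $1 - 2E_{ii}$. These three maps are distinct and preserve each
axis and each decomposition, so $B \in \CAT$.

The diagonal matrices form a subalgebra $A$ with the same axes, and all its
Miyamoto maps are trivial. By Corollary~\ref{co:criterion}, the inclusion
$A \to B$ does not induce a homomorphism $\UMiy_\Y(A) \to \UMiy_\Y(B)$. On the
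other hand, it induces an isomorphism between $\UU_\Y(A)$ and $\UU_\Y(B)$, both
of which are $(\Z/2\Z)^3$.
\end{example}

\end{document}
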